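\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\qq}{\langle\bar q q\rangle}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Unitarity Bounds on the B-Meson\\[2mm] Distribution Amplitude in QCD}\\[8mm]
{\bf Abstract:}\\[3mm]
\parbox{0.92\textwidth}{
Bounds on the B-meson distribution amplitude are derived from positivity of the
correlation function of two light-cone operators, which we calculate in closed
form to next-to-leading order. Neither quark-hadron duality nor a model of the
nonlocal quark condensate is needed. The bounds reach imaginary light-cone
distances of $4\GeV^{-1}$, four times the range of the short-distance expansion.
At the scale 1~GeV, this region can contribute at most $1.8\pm0.25\GeV^{-1}$ to
the inverse moment $\lambda_B^{-1}$, whatever the shape of the distribution.
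For the exponential shape we obtain $\lambda_B\ge 290^{+90}_{-70}$~MeV.}
\end{center}

\section{Introduction}

Factorization formulas for exclusive B-decays involve the B-meson distribution
amplitude \cite{GN,LN}, mainly through its inverse moment $\lambda_B^{-1}$. This
moment is the integral of the amplitude over the imaginary light-cone distance
$\tau$. Braun, Ivanov and Korchemsky \cite{BIK} obtained
$\lambda_B=460\pm110$~MeV from a next-to-leading order (NLO) QCD sum rule. Their
calculation relies on quark-hadron duality and on a model of the nonlocal quark
condensate. The second assumption is a serious one. In the update \cite{KMM},
which gives $383\pm153$~MeV, two such models contribute $1.00$ and
$1.88\GeV^{-1}$ to $\lambda_B^{-1}$, while perturbation theory contributes
$1.17\GeV^{-1}$.

The short-distance expansion \cite{LeeN,KT} avoids these assumptions, but it
works only for $\tau\lesssim1\GeV^{-1}$. Feldmann, L\"ughausen and van Dyk
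\cite{FLD} proposed a parametrization patterned on the unitarity bounds for form
factors, with the reservation that the value of their bound is unknown. A recent
lattice calculation, interpolated with this parametrization, gives
$\lambda_B=340\pm20$~MeV \cite{LPC}. It is performed at the D-meson mass, and the
power corrections to its matching onto the heavy quark limit still await a
systematic study \cite{BBBJT}. Experiment gives $\lambda_B>240$~MeV \cite{Belle},
whereas nonleptonic decays favor values near 200~MeV, see \cite{BBBJT}.

In this work we obtain what is, to our knowledge, the first calculable unitarity
bound on the B-meson distribution amplitude. We replace the local interpolating
current of Ref.~\cite{BIK} by a second light-cone operator. The resulting
correlation function is positive, so that excited states need not be modelled. It
is also chirally invariant, so that the nonlocal quark condensate of
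Refs.~\cite{BIK,KMM} drops out to all orders. We calculate it to NLO for two
arbitrary light-cone separations. The perturbative correlation function of
Ref.~\cite{BIK} is a limiting case of our result.

The use of positivity is borrowed from the theory of form factors \cite{Okubo},
in particular its matrix version \cite{Lellouch}. Diagonal sum rules for
\emph{local} quark-gluon currents in the B-meson were studied in \cite{RW}, and
correlators of two nonlocal \emph{light}-quark currents in \cite{MV}. Choosing
currents so as to remove chirality-odd terms is a familiar device in light-cone
sum rules \cite{HLW}.

Sec.~2 fixes the notation and establishes the inequalities. The NLO calculation
occupies Sec.~3. In Sec.~4 we add the condensates, give the numerical results and
state their limitations.

\section{Definitions}

We work in the heavy quark effective theory (HQET) with massless light quarks.
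Let $v$ be the heavy quark velocity and $n,\bar n$ light-like vectors with
$v=(n+\bar n)/2$, $n\cdot\bar n=2$. The distribution amplitude is defined through
the operator
\begin{equation}
 O(\tau)=\bar q(tn)\,\slashed n\gamma_5\,[tn,0]\,h_v(0)\Big|_{t=-i\tau}\,,
\end{equation}
where $[tn,0]$ is the Wilson line. The continuation to $\tau>0$ is possible in
any matrix element $\langle0|O|\,\cdot\,\rangle$, since the light-cone momentum
$k$ of the annihilated antiquark is positive. After
$\overline{\rm MS}$ renormalization,
$\langle0|O(\tau)|\bar B(v)\rangle=iF(\mu)\varphi_+(\tau,\mu)$, where $F$ is the
HQET decay constant and
\begin{equation}\label{phi}
 \varphi_+(\tau,\mu)=\int_0^\infty\!dk\,e^{-k\tau}\phi_+(k,\mu)\,,\qquad
 \lambda_B^{-1}(\mu)=\int_0^\infty\!d\tau\,\varphi_+(\tau,\mu)\,.
\end{equation}
The argument $\mu$ will usually be omitted. We use $d=4-2\epsilon$,
$\bar u=1-u$ and
\begin{equation}
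 a=\frac{\alpha_sC_F}{2\pi}\,,\qquad L=\ln(\tau\mu e^{\gamma_E})\,,\qquad
 L_T=\ln\frac{T\mu e^{\gamma_E}}{2}\,,
\end{equation}
where $T$ is a Euclidean time, the inverse of the Borel parameter.

Three published one-loop results are needed. The first is the renormalization of
the operator \cite{LN,BIK},
\begin{equation}\label{Z}
 O^{\rm ren}(\tau)=O(\tau)+a\left\{\Big(\frac1{2\epsilon^2}+\frac L\epsilon
 -\frac1{4\epsilon}\Big)O(\tau)
 -\frac1\epsilon\int_0^1\!du\,\frac{u}{\bar u}\,[O(u\tau)-O(\tau)]\right\},
\end{equation}
with bare operators on the right. The second is its short-distance limit
\cite{LeeN,KT},
\begin{equation}\label{short}
 O^{\rm ren}(\tau)\ \xrightarrow{\ \tau\to0\ }\
 \Big[1-a\Big(L^2+L+\frac{5\pi^2}{24}\Big)\Big]\,
 [\bar q\slashed n\gamma_5h_v]^{\rm ren}.
\end{equation}
The third is the perturbative spectral density of a local heavy-light current,
which is the same for both parities \cite{local}:
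\begin{align}
 \rho(s)&=\frac{N_c}{2\pi^2}s^2\Big[1+a\Big(\frac{17}2+\frac{2\pi^2}3
 -3\ln\frac{2s}\mu\Big)\Big],\nonumber\\
 \int_0^\infty\!ds\,e^{-sT}\rho(s)&=\frac{N_c}{\pi^2T^3}
 \Big[1+a\Big(4+\frac{2\pi^2}3+3L_T\Big)\Big].\label{local}
\end{align}

The object of this paper is the correlation function of two renormalized
operators
\begin{equation}\label{K}
 K(\tau_1,\tau_2;T)=\int d^3x\,
 \langle0|O_{\vec x}(\tau_1)\,e^{-HT}\,O(\tau_2)^\dagger|0\rangle\,,
\end{equation}
where $H$ is the HQET Hamiltonian and $O_{\vec x}$ is the operator translated by
$\vec x$. For $T>0$ no further subtraction is required. A complete set of
physical states gives
\begin{equation}\label{spec}
 K(\tau_1,\tau_2;T)=\tfrac12F^2e^{-\bar\Lambda T}\varphi_+(\tau_1)\varphi_+(\tau_2)
 +\sum_{m\ne B}e^{-E_mT}f_m(\tau_1)f_m^*(\tau_2)\,,
\end{equation}
with $\bar\Lambda=m_B-m_b$ and $f_m(\tau)\propto\langle0|O(\tau)|m\rangle$.
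For any points $\tau_1,\dots,\tau_N$ put $\varphi_i=\varphi_+(\tau_i)$ and
\begin{equation}
 {\cal K}_{ij}={\cal K}(\tau_i,\tau_j)=\frac{2e^{\bar\Lambda T}}{F^2}K(\tau_i,\tau_j;T)\,,
 \qquad b_i=b(\tau_i)=\sqrt{{\cal K}_{ii}}\,.
\end{equation}
By \eqref{spec} the matrix ${\cal K}_{ij}-\varphi_i\varphi_j$ is positive
semidefinite. Evaluating it on the vector ${\cal K}^{-1}\varphi$ we find
\begin{equation}\label{master}
 \sum_{i,j=1}^N\varphi_i\,({\cal K}^{-1})_{ij}\,\varphi_j\le1\,.
\end{equation}
For one and for two points this reads, with $\eta={\cal K}_{12}/(b_1b_2)$,
\begin{gather}
 |\varphi_+(\tau)|\le b(\tau)\,,\label{one}\\
 \Big|\frac{\varphi_2}{b_2}-\eta\frac{\varphi_1}{b_1}\Big|\le
 \sqrt{(1-\eta^2)\Big(1-\frac{\varphi_1^2}{b_1^2}\Big)}\,.\label{two}
\end{gather}
These inequalities are exact for every $T>0$. Approximations enter only in the
evaluation of $K$.

The heavy quark propagator is a Wilson line multiplied by
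$P_+=(1+\slashed v)/2$, and $\slashed n\gamma_5P_+\gamma_5\slashed n=-\slashed n$.
Hence only one Dirac projection of the light quark propagator survives in
\eqref{K}. From now on we use Euclidean conventions, in which
\begin{equation}\label{KW}
 K=-\langle0|\bar q(x_2)\,\slashed n\,W_C\,q(x_1)|0\rangle\,.
\end{equation}
Here $W_C$ is the Wilson line along a contour in the plane spanned by $n$ and
$\bar n$. Writing points of this plane as $y=(\alpha n+\beta\bar n)/2$, so that
$y^2=\alpha\beta$ and $n\cdot y=\beta$, the contour is
\begin{equation}\label{C}
 C:\quad x_2=(0,0)\ \to\ (2\tau_2,0)\ \to\ (2\tau_2+T,T)\ \to\ (X,T)=x_1\,,
\end{equation}
where $X=T+2\tau_1+2\tau_2$. The quark separation $x=x_1-x_2$ has $x^2=TX$.
We also define
\begin{equation}
 \xi_i=\frac{2\tau_i}T\,,\qquad u_i=\frac{2\tau_i}X\,,\qquad
 L_i=\ln(\tau_i\mu e^{\gamma_E})\,,\qquad L_x=2L_T+\ln\frac XT\,.
\end{equation}

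\section{Bounds: Perturbation Theory}

The massless scalar propagator is $D(x)=\Gamma(\nu)(x^2)^{-\nu}/(4\pi^{\nu+1})$
with $\nu=1-\epsilon$, and the quark propagator is $-\slashed\partial D$. The
Born term is $K_0=4N_cW_0$, where $W_0=-n\cdot\partial D(x)=2\nu D(x)/X$. In four
dimensions
\begin{equation}\label{Born}
 K_0=\frac{2N_c}{\pi^2TX^2}
 =\frac{N_c}{2\pi^2T}\int_0^\infty\!dk\,k\,e^{-k(T/2+\tau_1+\tau_2)}\,.
\end{equation}
We calculate the corrections in Feynman gauge and quote them relative to the
$d$-dimensional Born term.

Consider first the gluons with both ends on the Wilson line. Those attached only
to light-like segments vanish because $n^2=0$. Each cusp and the heavy quark
self-energy give, respectively,
\begin{align}
 -g^2C_F\int_0^{\tau_i}\!\!d\sigma\!\int_0^T\!\!ds\,D(sv+\sigma n)
 &=-a\Big[\frac1{2\epsilon^2}+\frac{L_i}\epsilon+L_i^2+\frac{5\pi^2}{24}
 +\Li(-\xi_i)\Big],\label{cusp}\\
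 -g^2C_F\int_0^T\!ds\,(T-s)D(sv)&=a\Big[\frac1\epsilon+2L_T+2\Big],\label{self}
\end{align}
in agreement with the Sudakov exponent of Ref.~\cite{BIK}. The light quark
self-energy is $(\mu^2x^2)^\epsilon$ times a function of $\epsilon$, which we
will not need explicitly.

The only difficult diagram is the exchange between the light quark and the Wilson
line. After the Dirac trace it takes the form of an Abelian line integral,
\begin{equation}\label{J}
 J=\int_Cdy^\mu{\cal A}_\mu(y)\,,\qquad
 {\cal A}_\mu=-\frac{g^2C_F}{W_0}\big[\partial_1^+\partial_{2\mu}
 +\partial_2^+\partial_{1\mu}-n_\mu\,\partial_1\!\cdot\!\partial_2\big]Y\,,
\end{equation}
where $\partial_i^+=n\cdot\partial/\partial x_i$,
$\partial_i^-=\bar n\cdot\partial/\partial x_i$ and
\begin{equation}
 Y=\int d^dx_0\,D(x_1-x_0)D(x_2-x_0)D(y-x_0)\,.
\end{equation}
The field strength of ${\cal A}_\mu$ is much simpler than ${\cal A}_\mu$ itself.
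We therefore obtain the dependence of $J$ on the contour from Stokes' theorem.

Let $p_1=x_1-y=(\alpha_1,\beta_1)$ and $p_2=y-x_2=(\alpha_2,\beta_2)$, and use
$z=\alpha_2/X$, $w=\beta_2/T$ as coordinates of the point $y$. Define
\begin{equation}
 U=(\partial_1^+\partial_2^--\partial_2^+\partial_1^-)Y\,,\qquad
 V=\partial_1\!\cdot\!\partial_2\,Y\,.
\end{equation}
Since $\partial_y=-\partial_1-\partial_2$ on $Y$, the field strength is
${\cal F}=\partial_z{\cal A}_w-\partial_w{\cal A}_z=-g^2C_Fx^2E/(4W_0)$ with
\begin{align}
 E&=(\partial_2^+-\partial_1^+)U+2(\partial_1^++\partial_2^+)V\nonumber\\
  &=2\frac{\partial}{\partial\alpha_1}(2V-U)
   -2\frac{\partial}{\partial\alpha_2}(2V+U)\,.\label{E}
\end{align}
In the last line $X=\alpha_1+\alpha_2$ is differentiated as well.

For $d=4$ both $U$ and $V$ follow from the star-triangle relation \cite{DPP},
\begin{equation}
 \slashed\partial_1\slashed\partial_2Y
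 =-\frac{\slashed p_1\slashed p_2}{16\pi^4\,p_1^2\,p_2^2\,x^2}\,.
\end{equation}
Its scalar and antisymmetric parts give $2V+U=-1/(8\pi^4x^2\alpha_1\beta_2)$ and
$2V-U=-1/(8\pi^4x^2\alpha_2\beta_1)$. Therefore
\begin{equation}\label{F4}
 {\cal F}=a\left[\frac1{(1-z)\,w}-\frac1{z\,(1-w)}\right]\qquad(d=4)\,.
\end{equation}

The poles at $w=0$ and $w=1$ lie on the light-like segments of $C$, and there we
need the leading singularity in $d$ dimensions. It suffices to treat $w\to0$,
since exchanging the two quarks gives ${\cal F}(1-z,1-w)=-{\cal F}(z,w)$. The
identity $2\partial_1\cdot\partial_2=\partial_y^2-\partial_1^2-\partial_2^2$
yields, in any dimension,
\begin{equation}
 2V=D(x)D(p_1)+D(x)D(p_2)-D(p_1)D(p_2)\,.
\end{equation}
Combining the propagators $D(x_2-x_0)$ and $D(y-x_0)$ with a Feynman parameter
shows that the leading term of $Y$ which is nonanalytic at $p_2^2\to0$ is
\begin{equation}
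 \widetilde D(p_2)\int_0^1\!du\,D(p_1+up_2)\,,\qquad
 \widetilde D(p)=\frac{\Gamma(\nu-1)}{16\pi^{\nu+1}}(p^2)^{1-\nu}\,.
\end{equation}
A singularity $w^{-\nu}$ in $U$ arises only from
$\partial_2^-\widetilde D(p_2)=\frac12\alpha_2D(p_2)$. The derivative
$\partial_1^+$ then turns the integrand into a total derivative in $u$. Thus the
singular parts are
\begin{equation}
 U\simeq2V\simeq D(p_2)\,[D(x)-D(p_1)]\,.
\end{equation}
Inserting them in \eqref{E} we get
\begin{equation}\label{edge}
 {\cal F}\simeq a_x\,w^{\epsilon-1}f(z)\,,\qquad
 f(z)=z^{\epsilon-2}\big[(1-z)^{\epsilon-1}-1-z\big],
\end{equation}
where $a_x=a\,e^{\epsilon L_x}[1+{\cal O}(\epsilon^2)]$. At $\epsilon=0$ this
reproduces the first term in \eqref{F4}. For small $\epsilon>0$ the singularity
is integrable and Stokes' theorem applies.

The heavy quark segment is $z(w)=u_2+w\Delta$ with $\Delta=1-u_1-u_2$. If the
lower cusp is moved at fixed $x_1,x_2$, then $J$ changes by the flux through the
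thin triangle swept out. We use \eqref{edge} for the singular term and \eqref{F4}
for the convergent remainder:
\begin{equation}
 \frac{\partial J}{\partial u_2}=\int_0^1\!dw\,(1-w)\,{\cal F}(z(w),w)
 =\frac{a_x}\epsilon f(u_2)-\frac a\Delta\left[\frac{u_1}{\bar u_2}
 \ln\frac{\bar u_2}{u_1}+\ln\frac{\bar u_1}{u_2}\right].
\end{equation}
The same equation holds with $u_1\leftrightarrow u_2$. Noting that
$\Delta/\bar u_2=1/(1+\xi_1)$, the solution is
\begin{equation}\label{Jres}
 J=\sum_{i=1,2}\left[\frac{a_x}\epsilon I(u_i)+a\,\Li\Big(\frac1{1+\xi_i}\Big)\right]
 +(\mu^2x^2)^\epsilon J_0(\epsilon)\,,\qquad I(u)=\int_0^u\!dz\,f(z)\,.
\end{equation}
The form of the integration constant follows from dimensional analysis and boost
invariance in the plane. In evaluating $I$ one has to keep the term
$-\epsilon z^{\epsilon-1}$ of $f$ unexpanded, because it integrates to
$-u^\epsilon$. The rest can be expanded under the integral, with the result
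\begin{equation}
 I(u)=-1-\ln\bar u-\epsilon\Big[1+\ln u+\ln u\ln\bar u+\frac{\bar u}u\ln\bar u
 +2\Li(u)+\frac12\ln^2\bar u\Big]+{\cal O}(\epsilon^2)\,.
\end{equation}

The integral term in \eqref{Z} acts on the Born term
$W_0\propto X^{\epsilon-2}$ and contributes $-a\,I_Z(u_i)/\epsilon$ for each
operator, where
\begin{align}
 I_Z(u)&=\int_0^1\!ds\,\frac{1-s}s\big[(1-su)^{\epsilon-2}-1\big]\nonumber\\
 &=-\ln\bar u-\epsilon\Big[1+\frac{\ln\bar u}u+\Li(u)+\frac12\ln^2\bar u\Big]
 +{\cal O}(\epsilon^2)\,.
\end{align}
The $u$-dependent poles cancel, as they must. With $L_x+\ln u_i=L_i+L_T$,
\begin{equation}\label{comb}
 \frac{a_xI(u_i)-aI_Z(u_i)}\epsilon=a\Big[-\frac1\epsilon-(L_i+L_T)(1+\ln\bar u_i)
 +\ln\bar u_i-\Li(u_i)\Big].
\end{equation}

It remains to fix the sum of $J_0$ and the light quark self-energy. The poles of
\eqref{cusp} are removed by the first two counterterms in \eqref{Z}. The other
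known poles, from \eqref{self}, \eqref{comb} and the third counterterm, add up to
$(1-2-\frac12)\,a/\epsilon$. Since $K$ is finite, the missing sum equals
$a\,[\frac32(1/\epsilon+L_x)+c_0]$ with a pure number $c_0$. To determine it we
let $\tau_1,\tau_2\to0$. The local operator in \eqref{short} is the sum of two
currents of opposite parity, so $K$ must tend to twice the second line of
\eqref{local}, multiplied by two coefficient functions from \eqref{short}. This
gives $c_0=2+\pi^2/3$. Finally we use
\[
 \Li\Big(\frac1{1+\xi}\Big)-\Li(-\xi)
 =\frac{\pi^2}6+\ln\xi\ln(1+\xi)-\frac12\ln^2(1+\xi)
\]
and obtain $K_{\rm pert}=K_0(1+aR)$ with
\begin{align}
 R={}&4+\frac{2\pi^2}3+3L_T+\frac32\ln\frac XT
 -\sum_{i=1,2}\Big[L_i^2+L_i+\frac{5\pi^2}{24}\Big]\nonumber\\
 &+\sum_{i=1,2}\Big[\ln\xi_i\ln(1+\xi_i)-\frac12\ln^2(1+\xi_i)
 -(L_i+L_T-1)\ln\bar u_i-\Li(u_i)\Big].\label{R}
\end{align}

Only one number has been adjusted. That the logarithms in \eqref{R} reproduce
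those of \eqref{short} and \eqref{local} is therefore a check.

A more demanding check, which also tests the nonlogarithmic terms, is the
comparison with Ref.~\cite{BIK}. Let $\tau_2\to0$, remove the coefficient
function of the second operator, and divide by two to select the pseudoscalar
current. This should give the perturbative correlation function of that paper.
Integration over $\tau_1$ amounts to averaging $R$ over $0<u_1<1$ and yields
\begin{equation}
 \frac{N_c}{2\pi^2T^2}\Big[1+a\Big(\frac92+\frac{7\pi^2}{24}+4L_T-L_T^2\Big)\Big].
\end{equation}
This is the Laplace transform of
\begin{equation}
 \frac{N_c}{2\pi^2}\,s\,\Big[1+a\Big(\frac{13}2+\frac{11\pi^2}{24}
 +2\ln\frac\mu{2s}-\ln^2\frac\mu{2s}\Big)\Big].
\end{equation}
We integrate this density up to $s=\omega_0$, divide by the same integral of
$\rho(s)$ and set $\mu=2\omega_0$. The result is
\begin{equation}
 \frac3{2\omega_0}\Big[1-a\Big(\frac52+\frac{5\pi^2}{24}\Big)\Big]
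 =\frac3{2\omega_0}\Big[1-\frac{\alpha_s}\pi\Big(\frac53+\frac{5\pi^2}{36}\Big)\Big],
\end{equation}
which is exactly the local duality expression for $\lambda_B^{-1}$ in Eq.~(23) of
Ref.~\cite{BIK}.

\section{Bounds: Nonperturbative Corrections}

By the unbroken flavor symmetry, the operator in \eqref{KW} may be replaced by its
average over the massless flavors. This average is invariant under
$SU(n_f)_L\times SU(n_f)_R$, and so is every term of its operator product
expansion (OPE). The condensates $\qq$ and $\langle\bar qg\sigma Gq\rangle$ are
therefore absent to all orders in $\alpha_s$. The same holds for all higher terms
of the scalar nonlocal condensate which had to be modelled in \cite{BIK,KMM}.

The first correction is due to the gluon condensate. Take the Fock-Schwinger gauge
with the origin at $x_2$. The term of the quark propagator linear in a constant
field is axial and drops out of the trace with $\slashed n$. The quadratic term
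vanishes on vacuum averaging, as for local currents \cite{local}. What remains is
the Wilson loop formed by $C$ and the straight line between the quarks. A planar
loop with oriented area $S$ has the expectation value
$1-(\pi^2/36)\langle\frac{\alpha_s}\pi G^2\rangle S^2$ for $N_c=3$. The straight
line cuts $C$ into two triangles of opposite orientation, and
$S^2=-T^2(\tau_1-\tau_2)^2/4$. The relative correction is
\begin{equation}\label{d4}
 \delta_4=\frac{\pi^2}{144}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle
 T^2(\tau_1-\tau_2)^2\,.
\end{equation}
For $\tau_2=0$ it agrees with Eq.~(30) of Ref.~\cite{BIK}. For $\tau_1=\tau_2$ it
vanishes. With leading-order coefficients, power corrections to the bound
\eqref{one} thus begin at dimension six.

To estimate their size we calculate the four-quark term. It arises at third order
in the expansion of \eqref{KW} in covariant derivatives, ordered along $C$.
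Rotational invariance and the Dirac equation for $q$ and $\bar q$ imply
\begin{equation}
 \langle\bar q\gamma_\mu D_\rho D_\sigma D_\kappa q\rangle
 =A\,(\delta_{\mu\rho}\delta_{\sigma\kappa}-5\delta_{\mu\sigma}\delta_{\rho\kappa}
 +\delta_{\mu\kappa}\delta_{\rho\sigma})\,.
\end{equation}
The gluon equation of motion and vacuum factorization \cite{SVZ} give
$144A=\langle\bar q\gamma_\mu[D_\rho,[D_\rho,D_\mu]]q\rangle=\frac49g^2\qq^2$.
Since $n\cdot dy$ is nonzero only on the heavy quark segment, the ordered triple
integrals are elementary. The first and third tensor structures together give
$T^3/3+T^2(\tau_1+\tau_2)/2$, and the second gives
$T^3/6+T^2(\tau_1+\tau_2)/2$. The contribution to $K$ is
$\frac12AT^2(2X-T)$, or in relative terms
\begin{equation}\label{d6}
 \delta_6=\frac{\pi^3}{972}\,\alpha_s\qq^2\,T^3X^2(2X-T)\,.
\end{equation}
The three-gluon condensate, which has the same dimension, is not included.

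Our result for the kernel in \eqref{master} is
\begin{equation}\label{final}
 {\cal K}(\tau_1,\tau_2)=\frac{4N_c\,e^{\bar\Lambda T}}
 {\pi^2F^2\,T\,(T+2\tau_1+2\tau_2)^2}\,\big[1+aR+\delta_4+\delta_6\big].
\end{equation}
The corrections $\delta_4$ and $\delta_6$ are polynomials in $T^2$ and $T\tau_i$.
One can therefore reach larger light-cone distances by lowering $T$. In an
ordinary sum rule this would increase the dependence on the continuum model. Here
it only makes a valid inequality less tight.

For the numerical evaluation we take $\mu=1$~GeV, with $\alpha_s=0.5$ and
$\qq=-(240~{\rm MeV})^3$ as in \cite{BIK}, and
$\langle\frac{\alpha_s}\pi G^2\rangle=0.012\GeV^4$. The only B-meson parameters
required are
\begin{equation}\label{input}
 F(1\GeV)=0.40\pm0.04\GeV^{3/2}\,,\qquad\bar\Lambda=0.5\pm0.1\GeV\,.
\end{equation}
One-loop matching of $f_B=190$~MeV \cite{FLAG} gives $F=0.38\GeV^{3/2}$, and the
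interval allows for $1/m_b$ corrections. The interval for $\bar\Lambda$ covers the
values used in \cite{BIK,KMM}. Other choices are accommodated by
$b\propto e^{\bar\Lambda T/2}/F$. We restrict $T$ by the condition
$\delta_6<5\%$, which corresponds to $x^2\lesssim20\GeV^{-2}$. Substitution in
\eqref{final} gives Table~1.

\begin{table}[t]
\centering
\begin{tabular}{cc|cccc|c}
$\tau$ [GeV$^{-1}$]&$T$ [GeV$^{-1}$]&$x^2$ [GeV$^{-2}$]&$R$&$\delta_6$&
$10^3K$ [GeV$^3$]&$b(\tau)$\\\hline
1  &2  &12  &6.94&0.009&14.73&0.708\\
1.5&2  &16  &5.98&0.022&7.86 &0.517\\
2  &2  &20  &5.13&0.044&4.83 &0.405\\\hline
2  &1.5&14.3&4.86&0.016&6.88 &0.427\\
3  &1.5&20.3&3.66&0.048&3.19 &0.291\\\hline
2  &1  &9   &4.69&0.004&11.27&0.482\\
3  &1  &13  &3.82&0.013&5.10 &0.324\\
4  &1  &17  &3.04&0.029&2.84 &0.242
\end{tabular}
\caption{\small The bound $|\varphi_+(\tau,1\GeV)|\le b(\tau)$ for the central
values in \eqref{input}. The estimated uncertainty of $b$ is 20\%. Extra digits
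are kept to allow the arithmetic to be checked.}
\end{table}

The radiative correction $aR$ falls from 74\% to 32\% between
$\tau=1$ and $4\GeV^{-1}$, whereas for local currents it exceeds 100\%. Replacing
$1+aR$ by $e^{aR}$ changes $K$ by 4--20\%, and we assign an uncertainty of 25\% to
all omitted terms in $K$. As usual for a truncated OPE, this is an estimate and
not a rigorous limit. Combined in quadrature with \eqref{input}, it gives an
uncertainty of about 20\% in $b$. Thus
\begin{equation}\label{res1}
 \varphi_+(\tau,1\GeV)\le0.41(8),\ \ 0.29(6),\ \ 0.24(5)
 \qquad\text{for}\quad\tau=2,\ 3,\ 4\GeV^{-1}.
\end{equation}

The off-diagonal elements of the kernel allow one to continue the short-distance
expansion beyond its range of validity without choosing a functional form. That
expansion gives $\varphi_+(1\GeV^{-1})\simeq0.50$ (Table~1 of Ref.~\cite{KT}).
For $\tau_1=1\GeV^{-1}$ and $\tau_2=T=2\GeV^{-1}$ we find $R=6.18$ and
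$K=7.99\cdot10^{-3}\GeV^3$, so that $\eta=0.947$. Then \eqref{two} becomes
\begin{equation}\label{res2}
 0.18\le\varphi_+(2\GeV^{-1},1\GeV)\le0.36\,.
\end{equation}
The upper limit is stronger than \eqref{res1} and also more stable. It moves to
$0.40$ if both $b_i$ are raised by 20\%, and to $0.38$ if the input $0.50$ is
raised to $0.55$. The exponential continuation adopted in \cite{KT} gives $0.32$,
inside this interval.

The bound can also be imposed on the parametrization of Ref.~\cite{FLD},
\begin{equation}
 \phi_+(k)=\frac{k\,e^{-k/\omega}}{\omega^2}\sum_{j\ge0}\frac{c_j}{j+1}
 L_j^{(1)}\Big(\frac{2k}\omega\Big),\qquad
 \sum_{j\ge0}c_j\zeta^j=\frac{4\varphi_+(\tau_\zeta)}{(1-\zeta)^2}\,,
\end{equation}
where $L_j^{(1)}$ are Laguerre polynomials and
$\tau_\zeta=(1+\zeta)/[\omega(1-\zeta)]$. The $c_j$ are linear functionals of
$\varphi_+$, so the argument leading to \eqref{master} gives
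\begin{equation}\label{coef}
 \sum_{j,l=0}^Nc_j\,(G_N^{-1})_{jl}\,c_l\le1\,,\qquad
 \sum_{j,l\ge0}G_{jl}\,\zeta^j\zeta'^l
 =\frac{16\,{\cal K}(\tau_\zeta,\tau_{\zeta'})}{(1-\zeta)^2(1-\zeta')^2}\,.
\end{equation}
Here $G_N$ is the block of $G$ with $j,l\le N$, and nothing is assumed about the
higher coefficients. This quadratic form differs from the sum $\sum_j c_j^2$
considered in \cite{FLD}, and its limit is known. Large $N$ or small $\omega$
probe large $\tau$, so in applications one has to check that the power corrections
to $G_N$ remain small.

We now turn to the inverse moment. The region $\tau<1\GeV^{-1}$ contributes
$0.58\GeV^{-1}$ to \eqref{phi} \cite{KT}. For the intervals $[1,2]$, $[2,3]$ and
$[3,4]\GeV^{-1}$ we use $T=2$, $1.5$ and $1\GeV^{-1}$, respectively. The
trapezoidal rule applied to Table~1 gives $0.54+0.36+0.28=1.18\GeV^{-1}$ for the
integral of $b$. With $\tau_c=4\GeV^{-1}$ we obtain
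\begin{equation}\label{res3}
 \int_0^{\tau_c}\!d\tau\,\varphi_+(\tau)
 =\int_0^\infty\frac{dk}k\big(1-e^{-k\tau_c}\big)\phi_+(k)
 \le1.8\pm0.25\GeV^{-1}\,.
\end{equation}
No assumption on the shape or the sign of $\phi_+$ has been made. For central
values, it follows that at least 40\% of the lattice result
$\lambda_B^{-1}=2.94\GeV^{-1}$ \cite{LPC} must come from $\tau>\tau_c$. For
$\lambda_B=200$~MeV the fraction is about two thirds.

The remaining part of $\lambda_B^{-1}$ is not controlled by our inequalities.
Indeed, the weight $1/k$ has a logarithmically divergent norm already in the Born
kernel \eqref{Born}. A limit on $\lambda_B$ itself needs one more piece of
information. If $\varphi_+$ is positive at large $\tau$ and we write
$\int_{\tau_c}^\infty d\tau\,\varphi_+=\varphi_+(\tau_c)/\kappa$, then for central
values
\begin{equation}
 \lambda_B^{-1}\le1.76\GeV^{-1}+\frac{0.24}\kappa\,.
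\end{equation}
Thus $\lambda_B=200$~MeV requires $\kappa\lesssim75$~MeV. Alternatively one can
specify the shape. The widely used exponential model \cite{GN} has
$\varphi_+=(1+\lambda_B\tau)^{-2}$, and the bound \eqref{res1} at
$\tau=2\GeV^{-1}$ gives
\begin{equation}\label{res4}
 \lambda_B(1\GeV)\ge290^{+90}_{-70}~{\rm MeV}\qquad\text{(exponential model)}.
\end{equation}
With $\lambda_B=200$~MeV this model exceeds each of the three limits in
\eqref{res1} by 25--35\%. Given the uncertainties, it is disfavored but not firmly
excluded.

In conclusion, the exact inequality \eqref{master} and the NLO kernel
\eqref{R}, \eqref{final} constrain the B-meson distribution amplitude directly in
the heavy quark limit. They require neither of the two model assumptions of the
existing sum rules, and they apply well beyond the range of the short-distance
expansion. They do not give a value of $\lambda_B$ more precise than the one quoted
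in \cite{LPC}, and the limit \eqref{res4} depends on the assumed shape. The
constraints \eqref{res1}, \eqref{res2}, \eqref{coef} and \eqref{res3} are
shape-independent and can be imposed on any model or fit.

\end{document}
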